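\documentclass[10pt,journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tr}{^{\mathsf{T}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Cognitive Interference Channel\\ with a Noiseless Primary Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the capacity region of the discrete memoryless cognitive
interference channel whose primary receiver observes the primary input
without error, provided that the primary output is either
deterministic or less noisy than the cognitive output. In the
deterministic case the channel to the cognitive receiver is arbitrary.
The first assumption cannot be dropped: we construct a cognitive
Z-interference channel, with a deterministic but noninvertible primary
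link, on which the best known single-letter inner bound is not tight.

Our converse extends to an outer bound for all discrete memoryless
cognitive interference channels.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{e} find the capacity region of two classes of
cognitive interference channels. Such a channel \cite{dmt06} has two
inputs and two outputs, all with finite alphabets. The ``primary
transmitter'' sends $S$ and the ``cognitive transmitter'' sends $X$.
The ``primary receiver'' observes $Y$ and the ``cognitive receiver''
observes $Z$, according to a memoryless law $W(y,z|x,s)$.

A message $M_y$ of rate $R_y$ is intended for the primary receiver,
and a message $M_z$ of rate $R_z$ for the cognitive receiver. The two
are independent and uniform. Both transmitters know $M_y$, but only
the cognitive one knows $M_z$:
\begin{equation}
  S^n=S^n(M_y),\qquad X^n=X^n(M_y,M_z).
\end{equation}
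The \emph{capacity region} is the closure of the set of nonnegative
pairs $(R_y,R_z)$ at which both average error probabilities can be
driven to zero. Logarithms are to base two.

We say that the \emph{primary link is noiseless} if, for some
function~$\varphi$ and for all inputs,
\begin{equation}\label{eq:link}
  S=\varphi(Y)\quad\text{with probability one}.
\end{equation}
Equivalently $Y=(S,Y')$, where $Y'$ may depend on both inputs. Through
$Y'$ the cognitive transmitter can help the primary receiver and can
also disturb it. Our first result says how it should trade this
against precoding for its own receiver.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:link} and one of the following:
\begin{itemize}
\item[(a)] $Y=f(X,S)$ for some function $f$;
\item[(b)] $Y$ is less noisy than $Z$, i.e., $I(U;Y)\ge I(U;Z)$ for
  every Markov chain $U-(X,S)-(Y,Z)$.
\end{itemize}
Then a nonnegative pair $(R_y,R_z)$ is in the capacity region if, and
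only if,
\begin{subequations}\label{eq:main}
\begin{align}
  R_y &\le I(X,S;Y) \label{eq:main1}\\
  R_z &\le I(U;Z|V)-I(U;S|V) \label{eq:main2}\\
  R_y+R_z &\le I(V,U;Z)+I(X,S;Y|V,U) \label{eq:main3}
\end{align}
\end{subequations}
for some joint law of the form
\begin{equation}\label{eq:law}
  P_{VUXS}(v,u,x,s)\,W(y,z|x,s).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Section~\ref{sec:direct} proves the ``if'' and
Section~\ref{sec:converse} the ``only if.''
\end{IEEEproof}

Case~(a) places no condition on $Z$. Case~(b) holds, in particular,
when $Z$ is a degraded version of $Y$. The next proposition makes the
region computable.

\begin{proposition}\label{prp:card}
For any channel, any law \eqref{eq:law} can be replaced by one that
gives the same three bounds in \eqref{eq:main} and under which each of
$V$ and $U$ takes at most $|\set{X}||\set{S}|+1$ values.
\end{proposition}

\begin{IEEEproof}
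This is shown in the Appendix.
\end{IEEEproof}

To discuss the role of \eqref{eq:link}, consider the \emph{cognitive
Z-interference channel}, in which the law of $Y$ depends only on $S$.
Liu, Mari\'c, Goldsmith, and Shamai \cite[Theorem~2]{lmgs08} showed
that on this channel every law \eqref{eq:law} achieves the pairs
satisfying
\begin{subequations}\label{eq:lmgs}
\begin{align}
  R_y &\le I(S;Y|V)+\min\{I(V;Y),I(V;Z)\}\\
  R_z &\le I(U;Z|V)-I(U;S|V).
\end{align}
\end{subequations}
They proved that this is the capacity region when $Y$ is a one-to-one
function of $S$, and left the general case open. We show that their
inner bound is not always tight, even if $Y$ is deterministic.

\begin{theorem}\label{thm:example}
There is a cognitive Z-interference channel in which $Y$ is a function
of $S$ and whose capacity region is not contained in the closed convex
hull of the pairs satisfying \eqref{eq:main2} and \eqref{eq:main3}. On
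this channel the inner bound \eqref{eq:lmgs} is strictly smaller than
the capacity region.
\end{theorem}

\begin{IEEEproof}
The channel is constructed in Section~\ref{sec:example}.
\end{IEEEproof}

We do not determine the capacity region of that channel, nor that of a
general channel with a deterministic primary output.

Most capacity results for the discrete cognitive interference channel
assume that the cognitive receiver is, in some sense, the better one
\cite{wva07,myk07,rtd10,vaezi12a,vaezi12b}, or that its output is
deterministic \cite{rtd10}. The opposite cases are less understood.
Vaezi \cite{vaezi12a} defined both less-noisy orderings and solved the
one that favors the cognitive receiver. Rini and Huppert \cite{rh12}
pointed to the lack of capacity results when the cognitive output is a
degraded version of the primary output. Theorem~\ref{thm:main} solves
the opposite cases under \eqref{eq:link}.

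The closest earlier result is that of \cite{lmgs08} (see also
\cite{lmgs11}), which is the case $Y=S$ of Theorem~\ref{thm:main}.
There the cognitive transmitter cannot affect the primary receiver.
When $S$ is constant, we recover the capacity regions of the
semideterministic \cite{marton79,gp80a} and of the less noisy
\cite{km77} broadcast channels. Our direct part combines known
techniques: the layered primary codebook of \cite{lmgs08},
Gel'fand-Pinsker coding \cite{gp80b}, and codes for state-dependent
broadcast channels \cite{steinberg05,lw11}.

The converse is the new part of Theorem~\ref{thm:main}, and it rests
on an idea of Lapidoth and Wang \cite{lw11}. For the semideterministic
broadcast channel with an independent and identically distributed
(IID) state, they obtained two bounds with different, nested auxiliary
random variables. They then showed that one of the two variables
serves for both bounds, \emph{and that the codebook decides which}. In
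our problem the state is replaced by a codeword, whose law is part of
the design and is far from IID. Its memory gives rise to the further
variable $V$, as in \cite{lmgs08}. Under \eqref{eq:link} this variable
can be kept fixed while the choice of \cite{lw11} is made.

Theorem~\ref{thm:example} is proved by improving an inner bound over
two channel uses. This approach was used for the Han-Kobayashi region
in \cite{nxy15}. Marton's region, too, was recently shown to be
suboptimal \cite{hll26}. Neither result covers the cognitive
Z-interference channel, and our construction is of a different kind.

Sections~\ref{sec:direct} and~\ref{sec:converse} contain the two
halves of the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:example} gives the example, and
Section~\ref{sec:general} an outer bound that needs no assumption on
the channel.

\section{Direct Part}\label{sec:direct}

Fix a law \eqref{eq:law} and denote the right-hand sides of
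\eqref{eq:main1}, \eqref{eq:main2}, and \eqref{eq:main3} by $c$, $r$,
and $\sigma$. The pair $(c,0)$ is achievable because both transmitters
know $M_y$. We may therefore assume $r>0$. We may also assume that
\begin{equation}\label{eq:norm}
  I(V;Z)\le I(V;S).
\end{equation}
Otherwise, replace $V$ by a constant and $U$ by $(V,U)$. This
increases $r$ by $I(V;Z)-I(V;S)$ and changes neither $c$ nor~$\sigma$.

By \eqref{eq:link},
\begin{equation}\label{eq:corner}
  \sigma-r=I(V;Z)+H(S|V)+I(X;Y|V,U,S),
\end{equation}
and by \eqref{eq:norm} this is at most $H(S)+I(X;Y|S)=c$. Every pair
satisfying \eqref{eq:main} is thus dominated by a convex combination
of
\begin{equation}\label{eq:corners}
  (\sigma-r,\,r)\quad\text{and}\quad
  \bigl(c,\,\max\{\sigma-c,0\}\bigr),
\end{equation}
and it suffices to achieve these two points. We use the notion of
typicality of \cite{egk11}, together with the Covering, Packing, and
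Conditional Typicality Lemmas stated there. The typicality parameters
$\epsilon_1<\epsilon_2<\epsilon_3$ are chosen small relative to the
slack in the strict inequalities below. Any randomness used by an
encoder can be fixed along with the codebook.

\subsection{The first point}

Split $M_y$ into $(M_0,M_1,M_2)$, of rates $R_0$, $R_1$, and $R_2$.

\textbf{Codebook:} Draw sequences $\vect{v}(m_0)$ IID according to
$P_V$. Given each of them, draw sequences $\vect{s}(m_0,m_1)$
according to $P_{S|V}$, and sequences $\vect{u}(m_0,m_z,l)$,
$l\le 2^{n\tilde R}$, according to $P_{U|V}$. In Case~(a), given each
pair $(\vect{v},\vect{s})$, draw sequences $\vect{y}(m_0,m_1,m_2,k)$,
$k\le 2^{n\hat R}$, according to $P_{Y|VS}$. In Case~(b), given each
triple $(\vect{v},\vect{u},\vect{s})$, draw sequences
$\vect{x}(m_0,m_1,m_z,l,m_2)$ according to $P_{X|VUS}$. All draws are
componentwise and conditionally independent.

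\textbf{Encoders:} The primary transmitter sends $\vect{s}(m_0,m_1)$.
The cognitive transmitter finds the smallest $l$ for which
$(\vect{v},\vect{s},\vect{u}(m_0,m_z,l))$ is $\epsilon_1$-typical. In
Case~(b) it then sends $\vect{x}(m_0,m_1,m_z,l,m_2)$. In Case~(a) it
finds the smallest $k$ for which
$(\vect{v},\vect{s},\vect{u},\vect{y}(m_0,m_1,m_2,k))$ is
$\epsilon_2$-typical, and draws $\vect{x}$ componentwise according to
$P_{X|VUSY}$. A typical tuple contains only letters of positive
probability, so the primary output is then exactly the selected
$\vect{y}$. If a search fails, an arbitrary sequence is sent.

By the Covering Lemma the searches succeed with probability tending to
one if
\begin{equation}\label{eq:cover}
  \tilde R>I(U;S|V),\qquad \hat R>I(U;Y|V,S),
\end{equation}
where the second condition concerns only Case~(a). The selected
sequences and the two outputs are then jointly $\epsilon_3$-typical
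with probability tending to one.

\textbf{Cognitive decoder:} Find the unique $m_0$ whose $\vect{v}$ is
typical with $\vect{z}$. Then find the unique $m_z$ for which some
$\vect{u}(m_0,m_z,l)$ is typical with $(\vect{v},\vect{z})$. The other
$v$-sequences are independent of $\vect{z}$. Given $\vect{v}$, so are
the $u$-sequences of the other values of $m_z$. By the Packing Lemma
both steps succeed if
\begin{equation}\label{eq:packz}
  R_0<I(V;Z),\qquad R_z+\tilde R<I(U;Z|V).
\end{equation}

\textbf{Primary decoder:} Compute $\vect{s}$ using \eqref{eq:link}.
Find the unique $m_0$ whose $\vect{v}$ is typical with $\vect{s}$;
this succeeds by \eqref{eq:norm} and \eqref{eq:packz}. Next find the
unique $m_1$ with $\vect{s}(m_0,m_1)=\vect{s}$; this succeeds if
\begin{equation}\label{eq:packs}
  R_1<H(S|V).
\end{equation}

In Case~(a), find the unique $m_2$ for which some
$\vect{y}(m_0,m_1,m_2,k)$ equals the received sequence. This succeeds
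if $R_2+\hat R<H(Y|V,S)$. In view of \eqref{eq:cover}, and because
$H(Y|X,S)=0$, we can therefore use any
\begin{equation}\label{eq:pack2}
  R_2<I(X;Y|V,U,S).
\end{equation}

In Case~(b), first find the unique $(m_z,l)$ whose $\vect{u}$ is both
$\epsilon_1$-typical with $(\vect{v},\vect{s})$ and
$\epsilon_3$-typical with $(\vect{v},\vect{y})$. For the true $m_z$,
the sequences preceding the selected one fail the first test. Given
$\vect{v}$ and the selected index, the sequences following it are
independent of $\vect{y}$ and have their original law. The same holds
for the sequences of the other values of $m_z$. This step thus
succeeds if $R_z+\tilde R<I(U;Y|V)$, which follows from
\eqref{eq:packz} and~(b). Finally find $m_2$ by testing the
$x$-sequences for typicality with
$(\vect{v},\vect{u},\vect{s},\vect{y})$. This succeeds under
\eqref{eq:pack2}.

In both cases, \eqref{eq:cover}--\eqref{eq:pack2} allow $R_z$ to
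approach $r$ while $R_0+R_1+R_2$ approaches \eqref{eq:corner}. (A part
of $M_y$ whose rate bound is zero is omitted, along with its decoding
step.)

\subsection{The second point}

Only $\sigma>c$ requires proof. Since
\begin{equation}
  \sigma-c=I(V,U;Z)-I(V,U;Y),
\end{equation}
this cannot happen in Case~(b). So assume (a), whence $c=H(Y)$.

Draw sequences $\vect{y}(m_y)$ IID according to $P_Y$. For each $m_z$
draw a bin of $2^{n\tilde R}$ pairs $(\vect{v},\vect{u})$ IID
according to $P_{VU}$. The primary transmitter sends
$\varphi(\vect{y}(m_y))$, computed componentwise. The cognitive
transmitter finds in Bin~$m_z$ a pair that is typical with
$\vect{y}(m_y)$, and draws $\vect{x}$ according to $P_{X|VUY}$. The
search succeeds if $\tilde R>I(V,U;Y)$, and the primary output is then
$\vect{y}(m_y)$. The primary receiver recovers $m_y$ if $R_y<H(Y)$.
The cognitive receiver recovers the bin if
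$R_z+\tilde R<I(V,U;Z)$. This achieves the second point in
\eqref{eq:corners}, and the direct part follows by time-sharing.

\section{Converse Part}\label{sec:converse}

Here we use \eqref{eq:link} but neither (a) nor (b). We shall need the
following form of Csisz\'ar's Identity \cite{ck81}: for any sequence
$A^n$ and any random variable $M$,
\begin{multline}\label{eq:cs}
  H(A^n|M)-H(Z^n|M)
  =\sum_{i=1}^n\Bigl[H(A_i|M,Z^{i-1},A_{i+1}^n)\\
  -H(Z_i|M,Z^{i-1},A_{i+1}^n)\Bigr].
\end{multline}
It holds because the $i$-th summand equals
$H(Z^{i-1},A_i^n|M)-H(Z^i,A_{i+1}^n|M)$, so the sum telescopes.

Consider a sequence of codes of rates $(R_y,R_z)$ with vanishing error
probabilities, and let $\epsilon_n\to0$ absorb the terms due to Fano's
Inequality. Define
\begin{equation}\label{eq:VT}
  V_i\triangleq(Z^{i-1},S_{i+1}^n),\qquad T_i\triangleq Y_{i+1}^n.
\end{equation}
The channel is memoryless and has no feedback, so
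\begin{equation}\label{eq:markov}
  (M_z,V_i,T_i)-(X_i,S_i)-(Y_i,Z_i)
\end{equation}
is a Markov chain.

The primary rate satisfies the usual bound
\begin{equation}\label{eq:c1}
  n(R_y-\epsilon_n)\le I(M_y;Y^n)\le\sum_{i=1}^n I(X_i,S_i;Y_i).
\end{equation}

For the cognitive rate,
\begin{align}
  &n(R_z-\epsilon_n)\nonumber\\
  &\quad\le I(M_z;Z^n)-I(M_z;S^n)\label{eq:c2a}\\
  &\quad=\sum_{i=1}^n\bigl[I(M_z;Z_i|V_i)-I(M_z;S_i|V_i)\bigr].
  \label{eq:c2}
\end{align}
In \eqref{eq:c2a} the subtracted term is zero, because $S^n$ is a
function of $M_y$. To obtain \eqref{eq:c2}, apply \eqref{eq:cs} to
$A^n=S^n$, once with $M=M_z$ and once with $M$ constant, and subtract.

For the sum of the rates,
\begin{align}
  &n(R_y+R_z-\epsilon_n)\nonumber\\
  &\quad\le I(M_z;Z^n)+I(M_y;Y^n|M_z)\label{eq:c3a}\\
  &\quad\le H(Y^n|M_z)-H(Z^n|M_z)\nonumber\\
  &\qquad\quad+\sum_{i=1}^n\bigl[H(Z_i)-H(Y_i|X_i,S_i)\bigr]
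  \label{eq:c3b}\\
  &\quad=\sum_{i=1}^n\bigl[I(M_z,V_i,T_i;Z_i)\nonumber\\
  &\qquad\qquad\quad+I(X_i,S_i;Y_i|M_z,V_i,T_i)\bigr].\label{eq:c3}
\end{align}
Step \eqref{eq:c3a} uses the independence of the messages. Step
\eqref{eq:c3b} uses $H(Z^n)\le\sum_iH(Z_i)$ and the memorylessness of
the channel. Step \eqref{eq:c3} uses \eqref{eq:cs} with $A^n=Y^n$ and
the Markov chain \eqref{eq:markov}. It also uses \eqref{eq:link}:
since $Y_{i+1}^n$ determines $S_{i+1}^n$, conditioning on
$(Z^{i-1},Y_{i+1}^n)$ is the same as conditioning on $(V_i,T_i)$.

Let $Q$ be uniform on $\{1,\ldots,n\}$ and independent of everything
else. Put $V=(Q,V_Q)$, $T=T_Q$, $M=M_z$, and
$(X,S,Y,Z)=(X_Q,S_Q,Y_Q,Z_Q)$. Then $(V,M,T)-(X,S)-(Y,Z)$ is a Markov
chain whose second link is $W$. For a random variable $U$, write
$r(U)$ and $\sigma(U)$ for the right-hand sides of \eqref{eq:main2}
and \eqref{eq:main3}, evaluated with this $V$. From \eqref{eq:c1},
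\eqref{eq:c2}, and \eqref{eq:c3},
\begin{subequations}\label{eq:two}
\begin{align}
  R_y-\epsilon_n&\le I(X,S;Y)\\
  R_z-\epsilon_n&\le r(M)\\
  R_y+R_z-\epsilon_n&\le\sigma(M,T).
\end{align}
\end{subequations}

The last two bounds involve different auxiliary random variables.
Following \cite{lw11}, we let the code choose between them. The chain
rule gives
\begin{align}
  r(M,T)-r(M)&=I(T;Z|V,M)-I(T;S|V,M)\label{eq:dr}\\
  \sigma(M,T)-\sigma(M)&=I(T;Z|V,M)-I(T;Y|V,M).\label{eq:ds}
\end{align}
Because $S$ is a function of $Y$, the difference \eqref{eq:ds} is at
most the difference \eqref{eq:dr}. There are two possibilities.
\begin{itemize}
\item If \eqref{eq:dr} is nonnegative, take $U=(M,T)$.
\item If \eqref{eq:dr} is negative, then so is \eqref{eq:ds}. Take
  $U=M$.
\end{itemize}
In either case $r(U)\ge r(M)$ and $\sigma(U)\ge\sigma(M,T)$.

Thus for each $n$ some law \eqref{eq:law} satisfies all of
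\eqref{eq:main} to within $\epsilon_n$. By Proposition~\ref{prp:card}
these laws can be taken on fixed finite alphabets. A subsequence then
converges, and its limit satisfies \eqref{eq:main}. The same
compactness shows that the set of pairs described by \eqref{eq:main}
is closed. Theorem~\ref{thm:main} is proved.

\section{An Example}\label{sec:example}

Without \eqref{eq:link}, the variable $V_i$ is no longer part of the
conditioning that arises in the sum-rate bound, and the argument above
breaks down. We now prove Theorem~\ref{thm:example}, which shows that
its conclusion can fail too.

In our channel the primary input contains a matrix. To operate near
its full rate, the cognitive receiver needs side information that
confines this matrix to a coset of one of certain subspaces. If a
matrix is sent in one channel use and its transpose in another, then
each use provides this side information for the other. A single
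channel use cannot provide it as cheaply.

\subsection{The channel}

Vectors in $\F^d$ are columns. We start from a small-bias set in the
sense of \cite{nn93}.

\begin{lemma}\label{lem:exist}
Let $d$ be sufficiently large and $m=128d$. There are vectors
$g_1,\ldots,g_m\in\F^d$ and three-dimensional subspaces
$C_{\theta,j}\subseteq\F^d$, for $\theta\in\{0,1\}$ and $j\le m$, such
that:
\begin{itemize}
\item[(i)] any $769$ of the vectors $g_j$ are linearly independent;
\item[(ii)] $\frac1m\sum_j(-1)^{w\tr g_j}\le\frac18$ for all nonzero
  $w\in\F^d$;
\item[(iii)] the spaces of $d\times d$ matrices
  \[
    N_\theta\triangleq\operatorname{span}
    \{u g_j\tr\colon j\le m,\ u\in C_{\theta,j}\}
  \]
  satisfy $N_0\cap N_1\tr=\{0\}$, where $N_1\tr$ consists of the
  transposes of the matrices in $N_1$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Draw the $g_j$ independently and uniformly. Property~(i) fails only if
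a nonempty set of at most $769$ of them sums to zero. This has
probability at most $(m+1)^{769}2^{-d}$. By Hoeffding's Inequality,
(ii) fails with probability at most $2^de^{-m/128}=(2/e)^d$. For large
$d$ we can thus fix vectors satisfying both.

Next draw $6m$ independent uniform vectors $c_{\theta,j,k}\in\F^d$,
$k\in\{1,2,3\}$, and let $C_{\theta,j}$ be the span of the three with
indices $(\theta,j)$. It suffices to show that, with positive
probability, the $6m$ matrices $c_{0,j,k}\,g_j\tr$ and
$g_j\,c_{1,j,k}\tr$ are linearly independent. The sum of a nonempty
subset of them has the form
\begin{equation}\label{eq:subset}
  \sum_{j\in\set{J}_0}u_{0,j}\,g_j\tr
  +\sum_{j\in\set{J}_1}g_j\,u_{1,j}\tr,
\end{equation}
where the $u_{\theta,j}$ are independent and uniform and where
$\set{J}_0$ and $\set{J}_1$ are not both empty. The two sums are
independent. The one over $\set{J}_\theta$ is uniform on a subspace of
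dimension $d\cdot\operatorname{rank}\{g_j\colon j\in\set{J}_\theta\}$.

If $\set{J}_0$ or $\set{J}_1$ has at least $769$ elements, then
\eqref{eq:subset} vanishes with probability at most $2^{-769d}$, and
there are only $2^{6m}=2^{768d}$ subsets in all. Each remaining subset
has at most $6\cdot768$ members, so the number of such subsets is
polynomial in $d$. For each of them \eqref{eq:subset} vanishes with
probability at most $2^{-d}$. The union bound therefore tends to zero.
\end{IEEEproof}

Fix such a $d$. The cognitive input $X$ is a bit. The primary input
and output are
\begin{align}
  S&=(\Theta,A,B)\in\set{S}\triangleq
     \F\times\F^{d^2}\times\F^{d\times d}\\
  Y&=(\Theta,\,A,\,B+N_\Theta),
\end{align}
where $B+N_\Theta$ is a coset. Define the subspaces of $\set{S}$
\begin{align}
  K_i&\triangleq\F\times\F^{d^2}\times\{g_iu\tr\colon u\in\F^d\}\\
  L_j&\triangleq\{0\}\times\{0\}\times\{ug_j\tr\colon u\in\F^d\},
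\end{align}
and let $\set{D}\triangleq\set{S}\setminus\bigcup_jL_j$. Each $K_i$
has $2^{d^2-d}$ cosets.

The cognitive output depends on a parameter $\rho\in(0,1)$.
Independently of the inputs and of each other, the channel draws a
uniform bit $E$ and a subspace $K$. With probability $1-\rho$ the
subspace is $K_i$, with $i$ uniform. With probability $\rho$ it is
$\{0,\Delta\}$, with $\Delta$ uniform on $\set{D}$; we then call the
channel use a \emph{test}. In a test, the bit $\Pi$ indicates which of
the two elements of the coset $S+K$ is $S$, under a fixed ordering of
$\set{S}$. Otherwise $\Pi=0$. The cognitive receiver observes
$Z=(Z',E,Z'')$, where
\begin{equation}
  Z'=(K,\,S+K),\qquad Z''=X\oplus E\Pi.
\end{equation}

\subsection{One channel use}

For $S$ of law $p$, define
\begin{align}
  \Phi(p)&\triangleq H(Y)-\frac1m\sum_{i=1}^mH(S+K_i)\\
  \Psi(p)&\triangleq\frac1{|\set{D}|}\sum_{\Delta\in\set{D}}
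           H\bigl(S\,\big|\,S+\{0,\Delta\}\bigr).
\end{align}

\begin{lemma}\label{lem:one}
There is a $\beta\ge1$, not depending on $\rho$, such that
$\Phi(p)\le\frac13+\beta\Psi(p)$ for all $p$.
\end{lemma}

\begin{IEEEproof}
We show that $\Psi(p)=0$ implies $\Phi(p)\le\frac14$. This suffices:
both functions are continuous and bounded, and the nonnegative
function $\Psi$ is then bounded away from zero on the compact set
$\{\Phi\ge\frac13\}$.

If $\Psi(p)=0$, then any two points in the support of $p$ differ by an
element of some $L_j$. Fix a point $s_0$ in the support. Suppose two
other points differ from it by $ug_j\tr$ and by $u'g_{j'}\tr$, with
$u,u'\ne0$ and $j\ne j'$. Then $ug_j\tr+u'g_{j'}\tr=u''g_{j''}\tr$ for
some $u''$ and $j''$, which contradicts~(i). Hence the support lies in
a single coset $s_0+L_j$.

So $\Theta$ equals a constant $\theta$, and $S$ is described by a
random vector $\xi\in\F^d$ through $S=s_0+(0,0,\xi g_j\tr)$. The
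output $Y$ is a function of the coset
$\bar\xi\triangleq\xi+C_{\theta,j}$. The coset $S+K_i$ is in
one-to-one correspondence with $\xi_i\triangleq\xi+\{0,g_i\}$, because
\begin{equation}\label{eq:meet}
  \{g_iu\tr\colon u\in\F^d\}\cap\{ug_j\tr\colon u\in\F^d\}
  =\{0,g_ig_j\tr\}.
\end{equation}

We may generate $\xi$ as $\Gamma(\bar\xi)$, where $\Gamma$ is a random
map, independent of $\bar\xi$, that picks one element from each coset
of $C_{\theta,j}$ according to the conditional law of $\xi$. Then
$H(\bar\xi)=H(\xi|\Gamma)$ and $H(\xi_i)\ge H(\xi_i|\Gamma)$, so
\begin{equation}\label{eq:gamma}
  \Phi(p)\le\frac1m\sum_{i=1}^mH(\xi|\xi_i,\Gamma).
\end{equation}

Fix a value of $\Gamma$ and let $q$ be the resulting law of $\xi$. It
is supported on at most $2^{d-3}$ points. Let
\[
  \gamma(w)\triangleq2^{-d/2}\sum_x\sqrt{q(x)}\,(-1)^{w\tr x}.
\]
Then $\sum_w\gamma(w)^2=1$ by Parseval's Identity, and
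$\gamma(0)^2\le\frac18$ by the Cauchy-Schwarz Inequality. Under $q$,
\begin{align}
  \frac1m\sum_iH(\xi|\xi_i)
  &\le\frac1m\sum_i\sum_x\sqrt{q(x)\,q(x+g_i)}\label{eq:f1}\\
  &=\sum_w\gamma(w)^2\,\frac1m\sum_i(-1)^{w\tr g_i}\label{eq:f2}\\
  &\le\frac18+\frac18.\label{eq:f3}
\end{align}
For \eqref{eq:f1} we bounded the binary entropy of $t$ by
$2\sqrt{t(1-t)}$ \cite{lin91} on each pair $\{x,x+g_i\}$. Step
\eqref{eq:f2} is again Parseval's Identity, and \eqref{eq:f3}
uses~(ii). Averaging over $\Gamma$ in \eqref{eq:gamma} gives
$\Phi(p)\le\frac14$.
\end{IEEEproof}

Now let $(R_y,R_z)$ satisfy \eqref{eq:main2} and \eqref{eq:main3}. Let
$\bar\Phi$ and $\bar\Psi$ be the averages over $(v,u)$ of $\Phi$ and
$\Psi$ evaluated at $P_{S|V=v,U=u}$. Then
\begin{align}
  R_z&\le I(U;Z''|V,Z',E)\label{eq:e1}\\
  &\le1-\tfrac12H(X|V,U,Z')-\tfrac12H(X\oplus\Pi|V,U,Z')\label{eq:e2}\\
  &\le1-\tfrac12H(\Pi|V,U,Z')\label{eq:e3}\\
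  &=1-\tfrac{\rho}{2}\bar\Psi.\label{eq:e4}
\end{align}
Step \eqref{eq:e1} holds because $(Z',E)$ is generated from $S$ alone,
so $I(U;Z',E|V)\le I(U;S|V)$. In \eqref{eq:e2} we averaged over $E$,
and \eqref{eq:e3} holds because $X$ and $X\oplus\Pi$ together
determine $\Pi$. Also, since $Z''$ is a bit and $Y$ is deterministic,
\begin{align}
  R_y+R_z&\le1+I(V,U;Z')+H(Y|V,U)\\
  &\le1+\rho\log|\set{S}|+\frac1m\sum_iI(V,U;S+K_i)\nonumber\\
  &\qquad+H(Y|V,U)\\
  &\le1+\rho\log|\set{S}|+d^2-d+\bar\Phi.
\end{align}
Lemma~\ref{lem:one} and \eqref{eq:e4} now give
\begin{equation}\label{eq:half}
  R_y+R_z\le d^2-d+\frac43+\rho\log|\set{S}|
  +\frac{2\beta}{\rho}(1-R_z).
\end{equation}
This inequality is linear in the rates, so it holds on the closed
convex hull as well.

\subsection{Two channel uses}

We apply the inner bound \eqref{eq:lmgs} to two uses of the channel.
Take $\Theta_1=0$ and $\Theta_2=1$. Let $A_1,A_2,B_1,B_2,X_1,X_2$ be
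independent and uniform, and put
\begin{equation}
  V=(A_1,\,A_2,\,B_1+B_2\tr),\qquad U=(X_1,X_2).
\end{equation}

Given $V$, the matrix $B_1$ is uniform, and $(Y_1,Y_2)$ reveals it
modulo $N_0$ and modulo $N_1\tr$. By~(iii) this determines it. Hence
\begin{equation}\label{eq:t1}
  H(Y_1,Y_2|V)=d^2,\qquad I(V;Y_1,Y_2)\ge2d^2,
\end{equation}
where the second bound holds because $(A_1,A_2)$ is part of both $V$
and $(Y_1,Y_2)$.

Suppose neither use is a test, and that the two subspaces are $K_i$
and $K_j$. The two observed cosets have joint entropy $2(d^2-d)$.
Given $V$, they reveal $B_1$ exactly modulo the intersection
\eqref{eq:meet}, so their conditional entropy is $d^2-1$. Therefore
\begin{equation}\label{eq:t2}
  I(V;Z_1,Z_2)\ge(1-\rho)^2(d-1)^2.
\end{equation}

Suppose next that exactly one use is a test, and that the other has
subspace $K_j$. Then $V$ and the coset observed in the other use
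determine the tested input modulo $L_j$. Since $\Delta\notin L_j$, the
coset observed in the test then determines this input. So, unless both
uses are tests, $(V,Z_1,Z_2)$ determines $(\Pi_1,\Pi_2)$ and hence
$U$. As $U$ is independent of $(V,S_1,S_2)$,
\begin{equation}\label{eq:t3}
  I(U;Z_1,Z_2|V)-I(U;S_1,S_2|V)\ge2-2\rho^2.
\end{equation}

Substituting \eqref{eq:t1}--\eqref{eq:t3} in \eqref{eq:lmgs}, dividing
by two, and using $(1-\rho)^2\ge1-2\rho$, we find that for small
$\rho$ the pair
\begin{equation}\label{eq:pair}
  R_y=d^2-d+\tfrac12-\rho d^2,\qquad R_z=1-\rho^2
\end{equation}
is achievable. As $\rho\to0$, its sum tends to $d^2-d+\frac32$, while
the right-hand side of \eqref{eq:half} tends to $d^2-d+\frac43$. For
small $\rho$ it thus violates \eqref{eq:half}. This proves the first
claim of Theorem~\ref{thm:example}.

For the second claim, note that when $Y$ is a function of $S$,
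\eqref{eq:lmgs} implies \eqref{eq:main2} and
\begin{align}
  R_y+R_z&\le I(V,U;Z)-I(U;S|V)+H(Y|V)\label{eq:implied}\\
  &\le I(V,U;Z)+H(Y|V,U),
\end{align}
which is \eqref{eq:main3}. Theorem~\ref{thm:example} follows.

The pair \eqref{eq:pair} also lies outside the general inner bound of
Rini, Tuninetti, and Devroye \cite{rtd10}. Indeed, in the notation of
\cite[Corollary~IV.1]{rtd10g}, take $V=U_{2c}$ and
$U=(U_{1c},U_{1pb})$. The binning and decoding constraints of that
bound then imply \eqref{eq:main2} and \eqref{eq:implied}.

\section{A General Outer Bound}\label{sec:general}

On an arbitrary channel, the nesting needed in
Section~\ref{sec:converse} can be restored by giving the primary
receiver an additional output. In \cite{lw11} that output is the
state. Here we allow it to be any auxiliary receiver in the sense of
Gohari and Nair \cite{gn22}.

\begin{proposition}\label{prp:outer}
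Let $W(y,z|x,s)$ be any cognitive interference channel. Extend it in
any way to a channel $W(y,z,j|x,s)$ with a third finite output $J$.
Every pair in the capacity region satisfies
\begin{subequations}\label{eq:outer}
\begin{align}
  R_y&\le I(X,S;Y)\\
  R_z&\le I(U;Z|V)-I(U;J|V)+I(X;J|S)\\
  R_y+R_z&\le I(V,U;Z)+I(X,S;Y,J|V,U)
\end{align}
\end{subequations}
for some law $P_{VUXS}(v,u,x,s)\,W(y,z,j|x,s)$.
\end{proposition}

With $J=S$ this bound is tight for the channels of
Theorem~\ref{thm:main}.

\begin{IEEEproof}
Bound \eqref{eq:c1} is unchanged. Since $M_z$ is independent of $S^n$
and the channel is memoryless,
\begin{equation}
  I(M_z;J^n)\le I(M_z;J^n|S^n)\le\sum_{i=1}^nI(X_i;J_i|S_i).
\end{equation}
With $Q$ as in Section~\ref{sec:converse}, the right-hand side is at
most $nI(X;J|S)$. In place of \eqref{eq:c2a} we therefore have
\begin{equation}
  n(R_z-\epsilon_n)\le I(M_z;Z^n)-I(M_z;J^n)+nI(X;J|S).
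\end{equation}
In \eqref{eq:c3a} we may enlarge $Y^n$ to $(Y^n,J^n)$. Now take
$V_i=(Z^{i-1},J_{i+1}^n)$ and $T_i=Y_{i+1}^n$. Apply \eqref{eq:cs} to
$A^n=J^n$ for the cognitive rate and to $A^n=(Y^n,J^n)$ for the sum.
This yields \eqref{eq:two}, with $r$ and $\sigma$ now denoting the
last two right-hand sides of \eqref{eq:outer}. The differences
\eqref{eq:dr} and \eqref{eq:ds} become
\begin{gather*}
  I(T;Z|V,M)-I(T;J|V,M),\\
  I(T;Z|V,M)-I(T;Y,J|V,M).
\end{gather*}
The second is at most the first, so $U=M$ or $U=(M,T)$ again serves
for both bounds. The argument of the Appendix applies with $J$ and
$(Y,J)$ in place of $S$ and $Y$ in the conditional entropies, and lets
us pass to the limit.
\end{IEEEproof}

\appendix[Proof of Proposition~\ref{prp:card}]

Let $N=|\set{X}||\set{S}|$. The right-hand side of \eqref{eq:main1}
depends only on $P_{XS}$. Those of \eqref{eq:main2} and
\eqref{eq:main3} equal
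\begin{gather*}
  H(Z|V)-H(S|V)+\bigl[H(S|V,U)-H(Z|V,U)\bigr],\\
  H(Z)-H(Y|X,S)+\bigl[H(Y|V,U)-H(Z|V,U)\bigr].
\end{gather*}
We use the Support Lemma \cite[Appendix~C]{egk11}: given $k$
continuous real functions on a probability simplex, any mixture of
points of the simplex can be replaced by a mixture of at most $k$
points that gives the same $k$ averages.

First fix $v$ and apply the lemma to the laws $P_{XS|V=v,U=u}$.
Preserve the $N-1$ free entries of $P_{XS|V=v}$ and the two bracketed
terms conditional on $V=v$. This leaves at most $N+1$ values of $U$
for each $v$, and we relabel them by a common alphabet of that size.

Next apply the lemma to the laws $P_{UXS|V=v}$. Preserve the $N-1$
free entries of $P_{XS}$, the quantity $I(U;Z|V)-I(U;S|V)$, and the
second bracketed term. This leaves at most $N+1$ values of $V$.
Neither step changes any of the three bounds.

\begin{thebibliography}{99}

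\bibitem{dmt06}
N.~Devroye, P.~Mitran, and V.~Tarokh, ``Achievable rates in cognitive
radio channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~5, 2006.

\bibitem{lmgs08}
N.~Liu, I.~Mari\'c, A.~J. Goldsmith, and S.~Shamai (Shitz), ``The
capacity region of the cognitive Z-interference channel with one
noiseless component,'' arXiv:0812.0617, 2008.

\bibitem{wva07}
W.~Wu, S.~Vishwanath, and A.~Arapostathis, ``Capacity of a class of
cognitive radio channels: Interference channels with degraded message
sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~11, 2007.

\bibitem{myk07}
I.~Mari\'c, R.~D. Yates, and G.~Kramer, ``Capacity of interference
channels with partial transmitter cooperation,'' \emph{IEEE Trans.
Inf. Theory}, vol.~53, no.~10, 2007.

\bibitem{rtd10}
S.~Rini, D.~Tuninetti, and N.~Devroye, ``New inner and outer bounds
for the discrete memoryless cognitive interference channel and some
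capacity results,'' arXiv:1003.4328, 2010.

\bibitem{vaezi12a}
M.~Vaezi, ``The capacity of less noisy cognitive interference
channels,'' arXiv:1206.1948, 2012.

\bibitem{vaezi12b}
M.~Vaezi, ``The capacity of more capable cognitive interference
channels,'' arXiv:1207.2094, 2012.

\bibitem{rh12}
S.~Rini and C.~Huppert, ``The capacity of the semi-deterministic
cognitive interference channel with a common cognitive message and
approximate capacity for the Gaussian case,'' arXiv:1202.0977, 2012.

\bibitem{lmgs11}
N.~Liu, I.~Mari\'c, A.~J. Goldsmith, and S.~Shamai (Shitz), ``Capacity
bounds and exact results for the cognitive Z-interference channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, 2013; arXiv:1112.2483.

\bibitem{marton79}
K.~Marton, ``A coding theorem for the discrete memoryless broadcast
channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~3, 1979.

\bibitem{gp80a}
S.~I. Gel'fand and M.~S. Pinsker, ``Capacity of a broadcast channel
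with one deterministic component,'' \emph{Probl. Peredachi Inf.},
vol.~16, no.~1, 1980.

\bibitem{km77}
J.~K\"orner and K.~Marton, ``Comparison of two noisy channels,'' in
\emph{Topics in Information Theory}. North-Holland, 1977.

\bibitem{gp80b}
S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random
parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, 1980.

\bibitem{steinberg05}
Y.~Steinberg, ``Coding for the degraded broadcast channel with random
parameters, with causal and noncausal side information,'' \emph{IEEE
Trans. Inf. Theory}, vol.~51, no.~8, 2005.

\bibitem{lw11}
A.~Lapidoth and L.~Wang, ``The state-dependent semideterministic
broadcast channel,'' arXiv:1111.1144, 2011.

\bibitem{nxy15}
C.~Nair, L.~Xia, and M.~Yazdanpanah, ``Sub-optimality of Han-Kobayashi
achievable region for interference channels,'' in \emph{Proc. IEEE
Int. Symp. Inf. Theory}, 2015.

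\bibitem{hll26}
M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound
for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.

\bibitem{egk11}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge University Press, 2011.

\bibitem{ck81}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding
Theorems for Discrete Memoryless Systems}. Academic Press, 1981.

\bibitem{nn93}
J.~Naor and M.~Naor, ``Small-bias probability spaces: Efficient
constructions and applications,'' \emph{SIAM J. Comput.}, vol.~22,
no.~4, 1993.

\bibitem{lin91}
J.~Lin, ``Divergence measures based on the Shannon entropy,''
\emph{IEEE Trans. Inf. Theory}, vol.~37, no.~1, 1991.

\bibitem{rtd10g}
S.~Rini, D.~Tuninetti, and N.~Devroye, ``Inner and outer bounds for
the Gaussian cognitive interference channel and new capacity
results,'' arXiv:1010.5806, 2010.

\bibitem{gn22}
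A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The
auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory},
vol.~68, no.~2, 2022.

\end{thebibliography}

\end{document}
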